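\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Cc}{\mathcal{C}_{c}}
\DeclareMathOperator{\supp}{supp}

\title[Characteristic functions of amenable subgroups]{An elementary approach to approximating characteristic functions of closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Tanko states that a closed subgroup $H$ of a locally compact group $G$ is amenable exactly when $\chi_H$ lies in the weak$^*$ closure of $A(G)$ in $B(G_d)$. We give a short proof that uses only almost invariant vectors, Fubini's theorem, and the continuous functional calculus. The approximating functions are written down explicitly when $H$ is amenable, and a separating element of $C^*(G_d)$ is written down when it is not. The same construction yields Tanko's approximation theorem for cb-multipliers, without its hypothesis of a bounded map on $VN(G)$.
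\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof that, for a closed subgroup $H$ of a locally compact group $G$, the following conditions are equivalent:
\begin{enumerate}
\item The group $H$ is amenable.
\item The characteristic function $\chi_H$ is a weak$^*$ limit in $B(G_d)$ of functions from the Fourier algebra $A(G)$.
\end{enumerate}
Here $G_d$ is $G$ made discrete, and the net in (2) is not assumed to be bounded. Approximation of $\chi_H$ in this topology goes back to Aristov, Runde, and Spronk \cite{ARS}, and the equivalence is due to Tanko \cite[Theorem 4.6]{Tanko}. The case $G=H$ is in essence a theorem of B\'edos \cite{Bedos}.

In \cite{Tanko}, condition (2) is derived from (1) by combining Leptin's bounded approximate identity for $A(H)$ \cite{Leptin} with an invariant projection of $VN(G)$ onto a copy of $VN(H)$ \cite{Crann}, and then descending from the bidual of $A(G)$. For the converse, the approximating net is restricted to $H$, exchanged for a bounded net, and made positive by Jordan decompositions. The resulting state is extended to $B(L^2(H))$, where Bekka's theory of amenable representations \cite{Bekka} applies. Another proof can be assembled from the literature: Leptin's theorem and Fiorillo's extension theorem \cite{Fiorillo} give one implication, while Herz's restriction theorem \cite{Herz} and the theorem of B\'edos give the other.

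The proof in Section \ref{sec:amenability} needs none of these results, and no von Neumann algebra, bidual, or extension of states appears in it. If $H$ is amenable, we convolve its almost invariant vectors with bump functions on $G$ and take coefficients. If it is not, some finite subset of $H$ has a Laplacian $a$ with a spectral gap on $L^2(H)$. The gap persists on $L^2(G)$, and a continuous function of $a$ then separates $\chi_H$ from $A(G)$.

The individual devices are classical. Spreading a function on $H$ over a thin neighborhood in $G$ is familiar from Herz's work \cite{Herz}, and for the trivial subgroup Lemma \ref{lem:extension} amounts to \cite[Proposition 1]{BKLS}. Lemma \ref{lem:cosets} is a step in the usual proof of Weil's integration formula (see \cite[Chapter 2]{Folland}), and the spectral gap of a Laplacian is a standard tool in the study of amenability and property (T) (see \cite{BHV}). Our contribution is to show that these devices suffice.

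The construction of approximating functions makes no demand on $H$. We use this in Section \ref{sec:cb} to recover the cb-multiplier approximation theorem \cite[Theorem 3.9]{Tanko} with one of its hypotheses removed.

\section{Preliminaries}

Throughout, $H$ is a closed subgroup of a locally compact group $G$. Both groups carry left Haar measures, and no countability or unimodularity is assumed. We write $\Cc(G)$ for the continuous functions of compact support, and $v^\circ$ for the extension by zero to $G$ of a function $v$ on $H$. The left regular representation on $L^2(G)$ is $\lambda_G(s)\xi(x)=\xi(s^{-1}x)$, and the \emph{Fourier algebra} $A(G)$ consists of its coefficients $\langle\lambda_G(\cdot)\xi|\zeta\rangle$.

Each unitary representation $\pi$ of $G_d$ extends to a $*$-representation of the full group $C^*$-algebra $C^*(G_d)$, in which the group elements span a dense subspace. The coefficients of all such $\pi$ form the \emph{Fourier--Stieltjes algebra} $B(G_d)$. It is the dual of $C^*(G_d)$ under the pairing
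\begin{equation}\label{eq:pairing}
\langle u,y\rangle=\langle\pi(y)\xi|\zeta\rangle\qquad\big(u=\langle\pi(\cdot)\xi|\zeta\rangle,\ y\in C^*(G_d)\big),
\end{equation}
and a positive definite function $u$ has norm $u(e)$ \cite{Eymard}.

\begin{defn}
Following \cite{Tanko}, we write $A^d(G)$ for the weak$^*$ closure of $A(G)$ in $B(G_d)$ and call its members \emph{$A(G)$-approximable}.
\end{defn}

A pointwise convergent net of positive definite functions is eventually bounded in norm, and so it converges weak$^*$. Hence \emph{the set of positive definite functions in $A^d(G)$ is closed under pointwise limits}.

We use amenability in the textbook form of Day and Reiter \cite[Theorem G.3.1]{BHV}: the group $H$ is amenable if and only if there is a net of probability densities $p_\alpha\in L^1(H)$ with $\|p_\alpha(s^{-1}\cdot)-p_\alpha\|_1\to0$ for each $s\in H$. We may pass between densities and unit vectors of $L^2(H)$, because $\|\sqrt p-\sqrt q\|_2^2\le\|p-q\|_1$ and $\||\eta|^2-|\zeta|^2\|_1\le2\|\eta-\zeta\|_2$ for unit vectors $\eta,\zeta$. Thus $H$ is amenable if and only if
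\begin{equation}\label{eq:amenable}
\inf\Big\{\sum_{s\in F}\|\lambda_H(s)\eta-\eta\|_2^2:\eta\in\Cc(H),\ \|\eta\|_2=1\Big\}=0
\end{equation}
for every finite set $F\subset H$.

\section{Amenability and approximability}\label{sec:amenability}

This section contains the proof of the main theorem. We prepare one lemma for each implication.

\begin{lem}\label{lem:extension}
If $\eta\in\Cc(H)$ and $v=\langle\lambda_H(\cdot)\eta|\eta\rangle$, then $v^\circ$ is a pointwise limit of positive definite functions in $A(G)$. In particular, $v^\circ$ is positive definite and belongs to $A^d(G)$.
\end{lem}

\begin{proof}
For each neighborhood $V$ of $e$ in $G$, choose a nonzero $\psi_V\ge0$ in $\Cc(G)$ with $(\supp\psi_V)(\supp\psi_V)^{-1}\subset V$. The continuous function $\varphi_V=\langle\lambda_G(\cdot)\psi_V|\psi_V\rangle$ is nonnegative, is positive at $e$, and has compact support in $V$. Scale $\psi_V$ so that $\int_H\varphi_V(t)\,dt=1$, and put
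\[
\xi_V=\int_H\eta(h)\lambda_G(h)\psi_V\,dh,\qquad u_V=\langle\lambda_G(\cdot)\xi_V|\xi_V\rangle.
\]
Then $u_V$ is a positive definite function in $A(G)$, and
\[
u_V(s)=\int_H\int_H\eta(h)\overline{\eta(k)}\,\varphi_V(k^{-1}sh)\,dh\,dk\qquad(s\in G).
\]
If $s\notin H$, the compact set $(\supp\eta)^{-1}s(\supp\eta)$ does not contain $e$, so $u_V(s)=0$ for all small $V$. If $s\in H$, the left translation $h=s^{-1}kt$ gives
\[
u_V(s)=\int_H\varphi_V(t)\Big(\int_H\eta(s^{-1}kt)\overline{\eta(k)}\,dk\Big)\,dt.
\]
The inner integral is continuous in $t$ and equals $v(s)$ at $t=e$. Therefore $u_V(s)\to v(s)$ as $V$ shrinks to $e$.
\end{proof}

\begin{lem}\label{lem:cosets}
If $f\in\Cc(G)$ is real valued and $\int_Hf(hx)\,dh\ge0$ for every $x\in G$, then $\int_Gf(x)\,dx\ge0$.
\end{lem}

\begin{proof}
Take $b\ge0$ in $\Cc(G)$ that is strictly positive on $\supp f$. The function $\tilde b(x)=\int_Hb(h^{-1}x)\,dh$ is continuous, is constant on each coset $Hx$, and is strictly positive on $\supp f$. After scaling $b$, we have $\tilde b\ge1$ on $\supp f$. Then $\beta=b/\max(\tilde b,1)$ satisfies $\int_H\beta(h^{-1}x)\,dh=1$ for $x\in\supp f$. By Fubini's theorem for $\Cc(H\times G)$ and the left translation $x\mapsto hx$,
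\[
\int_Gf(x)\,dx=\int_H\int_Gf(x)\beta(h^{-1}x)\,dx\,dh=\int_G\beta(x)\int_Hf(hx)\,dh\,dx\ge0.\qedhere
\]
\end{proof}

\begin{thm}[Tanko]\label{thm:main}
A closed subgroup $H$ of a locally compact group $G$ is amenable if and only if $\chi_H$ is $A(G)$-approximable.
\end{thm}

\begin{proof}
Let $H$ be amenable. By \eqref{eq:amenable} there is a net of unit vectors $\eta_\alpha\in\Cc(H)$ for which $v_\alpha=\langle\lambda_H(\cdot)\eta_\alpha|\eta_\alpha\rangle$ tends pointwise to $1$ on $H$. By Lemma \ref{lem:extension}, the functions $v_\alpha^\circ$ are positive definite and lie in $A^d(G)$. Hence so does their pointwise limit $\chi_H$.

Now let $H$ be nonamenable. By \eqref{eq:amenable} there are a finite set $F\subset H$ and $c>0$ such that
\[
\sum_{s\in F}\|\lambda_H(s)\eta-\eta\|_2^2\ge c\|\eta\|_2^2\qquad(\eta\in\Cc(H)).
\]
Given $\xi\in\Cc(G)$, apply this to $\eta(h)=\xi(hx)$ for each $x\in G$. It says precisely that $f=\sum_{s\in F}|\lambda_G(s)\xi-\xi|^2-c|\xi|^2$ satisfies the hypothesis of Lemma \ref{lem:cosets}. So $\int_Gf\ge0$, which means that $\langle\lambda_G(a)\xi|\xi\rangle\ge c\|\xi\|_2^2$ for the positive element
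\[
a=\sum_{s\in F}(s-1)^*(s-1)\in C^*(G_d).
\]
As $\Cc(G)$ is dense in $L^2(G)$, the spectrum of $\lambda_G(a)$ lies in $[c,\infty)$. Put $g(t)=\max(1-t/c,0)$. Then $\lambda_G(g(a))=g(\lambda_G(a))=0$, so by \eqref{eq:pairing} the element $g(a)$ annihilates $A(G)$, and with it $A^d(G)$.

On the other hand, $\chi_H=\langle\pi(\cdot)\delta_H|\delta_H\rangle$, where $\pi$ is the permutation representation of $G_d$ on $\ell^2(G/H)$. Since $F$ fixes $\delta_H$, we have $\pi(a)\delta_H=0$, and so $\langle\chi_H,g(a)\rangle=g(0)=1$. Thus $\chi_H\notin A^d(G)$.
\end{proof}

The ambient group in Theorem \ref{thm:main} is arbitrary, and $G=H$ is allowed. Approximability of $\chi_H$ in some ambient group is therefore equivalent to approximability in all of them, which is the formulation in \cite[Theorem 4.6]{Tanko}. Since $\|g(a)\|\le1$, the proof also shows that the distance from $\chi_H$ to $A^d(G)$ equals one whenever $H$ is not amenable.

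\section{Approximability in the cb-multipliers}\label{sec:cb}

We now apply Lemma \ref{lem:extension} to the algebra $M_{cb}A(G)$ of completely bounded multipliers of $A(G)$. Two standard facts are required. First, by Gilbert's theorem \cite{Jolissaint}, its members are the functions $m$ that can be written as
\begin{equation}\label{eq:Gilbert}
m(s^{-1}t)=\langle P(t)|Q(s)\rangle\qquad(s,t\in G)
\end{equation}
with $P$ and $Q$ bounded continuous maps into a Hilbert space, and the norm of $m$ is the infimum of $\|P\|_\infty\|Q\|_\infty$. In particular, $M_{cb}A(G)$ and $B(G_d)$ embed contractively in $M_{cb}A(G_d)$, on which translations are isometric. Second, $M_{cb}A(G_d)$ has a canonical predual in which the point evaluations span a dense subspace \cite[Proposition 1.10]{dCH}. Consequently, a bounded map between spaces of the form $B(G_d)$ or $M_{cb}A(G_d)$ is weak$^*$ continuous if its adjoint takes point evaluations to multiples of point evaluations.

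Let $A_{cb}(G)$ be the norm closure of $A(G)$ in $M_{cb}A(G)$. These two algebras $A(G)$ and $A_{cb}(G)$ have the same weak$^*$ closure $A^d_{cb}(G)$ in $M_{cb}A(G_d)$, whose members are called \emph{$A_{cb}(G)$-approximable}. The group $G$ is \emph{weakly amenable} if $A_{cb}(G)$ has a bounded approximate identity, and $G_d$ has the \emph{approximation property} if $A(G_d)$ is weak$^*$ dense in $M_{cb}A(G_d)$ \cite{HK}.

\begin{thm}\label{thm:cb}
For every closed subgroup $H$ of a locally compact group $G$, extension by zero maps $A^d_{cb}(H)$ into $A^d_{cb}(G)$. Moreover, each of the following implies that $\chi_H$ is $A_{cb}(G)$-approximable:
\begin{enumerate}
\item The discrete group $G_d$ has the approximation property.
\item The function $1_H$ is $A_{cb}(H)$-approximable. This holds if $H$ is weakly amenable, and also if $H_d$ has the approximation property.
\end{enumerate}
\end{thm}

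\begin{proof}
We first recall why $m\mapsto m^\circ$ is a contraction $M_{cb}A(H_d)\to M_{cb}A(G_d)$ (compare \cite{Spronk}). Choose a representative for each left coset of $H$, and write $t\in G$ as the representative of $tH$ times $h_t\in H$. If $P,Q$ represent $m$ as in \eqref{eq:Gilbert}, then $t\mapsto\delta_{tH}\otimes P(h_t)$ and $s\mapsto\delta_{sH}\otimes Q(h_s)$ represent $m^\circ$.

By the criterion above, this contraction and the inclusion $B(G_d)\subset M_{cb}A(G_d)$ are weak$^*$ continuous. So $A^d(G)\subset A^d_{cb}(G)$, and Lemma \ref{lem:extension} gives $v^\circ\in A^d_{cb}(G)$ whenever $v=\langle\lambda_H(\cdot)\eta|\eta\rangle$ with $\eta\in\Cc(H)$. By polarization, these $v$ span a norm dense subspace of $A(H)$, hence a weak$^*$ dense subspace of $A^d_{cb}(H)$. The first assertion follows.

(1) Taking the trivial subgroup in the first assertion gives $\chi_{\{e\}}\in A^d_{cb}(G)$. Translations preserve $A(G)$ and are weak$^*$ continuous, so $A^d_{cb}(G)$ contains all finitely supported functions, and hence $A(G_d)$. The approximation property now forces $A^d_{cb}(G)=M_{cb}A(G_d)$, and this algebra contains $\chi_H=(1_H)^\circ$.

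(2) If $1_H\in A^d_{cb}(H)$, then $\chi_H\in A^d_{cb}(G)$ by the first assertion. A bounded approximate identity for $A_{cb}(H)$ converges pointwise to $1_H$, and hence weak$^*$ in $M_{cb}A(H_d)$. This settles the weakly amenable case. If $H_d$ has the approximation property, apply (1) with $G=H$.
\end{proof}

The deductions in (1) and (2) follow \cite[Section 3]{Tanko}; what changes is the first assertion. There it is obtained, through a construction in biduals, under the assumption that some bounded map on $VN(G)$ sends $\lambda_G(s)$ to $\chi_H(s)\lambda_G(s)$ for all $s\in G$. That assumption is accordingly part of \cite[Theorem 3.9(2)]{Tanko}, and Theorem \ref{thm:cb} shows that it can be dropped.

\end{document}
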